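\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbf W}

\begin{document}

\title[The Remainder for Mountain Pass Energies]{The Remainder in the Blow-Up of Mountain Pass Energies Between Homotopy Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma_p(u,v)$ be the mountain pass $p$-energy between two $(k-2)$-homotopic maps of closed Riemannian manifolds. Under a cohomological hypothesis, Stern bounded $\liminf_{p\to k}(k-p)\gamma_p(u,v)$ from below. For arbitrary manifolds and maps, we prove that
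$$\gamma_p(u,v)\geq \frac{\W}{k-p}-C\log\frac{2}{k-p},$$
where $\W=\lim_{p\to k}(k-p)\gamma_p(u,v)$ is the exact leading coefficient. We show by example that the order of the remainder is optimal. We also show that the corresponding upper bound is false: for a smooth metric on the $3$-torus, $\gamma_p-\W/(k-p)$ outgrows every power of the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ and $N\subset\R^L$ be closed Riemannian manifolds, and write $E_p(w)=\int_M|dw|^p$ for $w\in W^{1,p}(M,N)$. Fix an integer $2\leq k\leq n$ and maps $u,v\in C^\infty(M,N)$ which are $(k-2)$-homotopic, that is, homotopic on the $(k-2)$-skeleton of a triangulation. By the work of White \cite{Wh} and Hang--Lin \cite{HL}, these maps can be joined by a path in $W^{1,p}(M,N)$ for each $p<k$, but not for $p=k$ unless they are $(k-1)$-homotopic.

Stern \cite{St} measured this transition by the mountain pass energy
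$$\gamma_p(u,v):=\inf\{\max_tE_p(w_t)\mid w_t\text{ is a path from }u\text{ to }v\text{ in }W^{1,p}(M,N)\}$$
and by its discrete version
$$\gamma_p^*(u,v):=\sup_{\delta>0}\,\inf\{\max_iE_p(w_i)\mid w_0=u,\ w_I=v,\ \|w_i-w_{i-1}\|_{L^p}<\delta\},$$
which satisfies $\gamma_p^*\leq\gamma_p$. He showed \cite[Theorem 1.1]{St} that
\begin{equation}\label{stub}
\limsup_{p\to k}(k-p)\gamma_p(u,v)<\infty.
\end{equation}
His main theorem \cite[Theorem 1.2]{St} concerns oriented $M$ and $N$ and a closed $(k-1)$-form $\alpha$ on $N$ with integer periods. If the class $\xi\in H_{n-k+1}(M;\R)$ dual to $v^*\alpha-u^*\alpha$ is nonzero, it states that
\begin{equation}\label{stlb}
\lambda(\alpha)^{\frac k{k-1}}\liminf_{p\to k}(k-p)\gamma_p^*(u,v)\geq\sigma_{k-1}\mathbf L_{n-k,\R}(\xi)>0.
\end{equation}
Here $\sigma_{k-1}=|S^{k-1}|$, and $\lambda(\alpha)$ is the best constant in $\sigma_{k-1}\int f^*\alpha\leq\lambda(\alpha)\int|df|^{k-1}$ for $f:S^{k-1}\to N$. The width $\mathbf L_{n-k,\R}(\xi)$ is the min-max mass of loops of integral $(n-k)$-cycles sweeping out $\xi$.

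The inequality (\ref{stlb}) is obtained by compactness, and leaves an error $o(\frac1{k-p})$ of unknown size. We determine how large this error can be. Our estimate requires no hypothesis on orientation or cohomology, and it holds with the true leading coefficient.

\begin{thm}\label{main}
For any $(k-2)$-homotopic $u,v\in C^\infty(M,N)$, the quantities $(k-p)\gamma_p(u,v)$ and $(k-p)\gamma_p^*(u,v)$ have a common limit $\W(u,v)$ as $p\to k$, and
\begin{equation}\label{maineq}
\gamma_p^*(u,v)\geq\frac{\W(u,v)}{k-p}-C\log\frac2{k-p}\qquad\text{for all }p\in(k-1,k).
\end{equation}
The constant $C$ depends only on $M$, $N$ and an upper bound for $\W(u,v)$.
\end{thm}

\begin{cor}\label{stcor}
In the setting of (\ref{stlb}), there is $C=C(M,N,\alpha)$, independent of $u$ and $v$, such that for all $p\in(k-1,k)$,
$$\lambda(\alpha)^{\frac k{k-1}}\gamma_p^*(u,v)\geq\frac{\sigma_{k-1}\mathbf L_{n-k,\R}(\xi)}{k-p}-C\log\frac2{k-p}.$$
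\end{cor}

For every $k$, the logarithm in (\ref{maineq}) is necessary.

\begin{thm}\label{sharp}
Let $M=\R P^2\times S^{k-1}$ and $N=S^{k-1}$ carry their standard metrics, let $u$ be constant, and let $v$ be the projection. Then $\W=2\pi\sigma_{k-1}(k-1)^{k/2}$, and for $p$ near $k$,
$$\gamma_p(u,v)\leq\frac{\W}{k-p}-\frac{\W}2\log\frac1{k-p}+C.$$
\end{thm}

It is natural to ask whether $\gamma_p=\frac{\W}{k-p}+O(\log\frac1{k-p})$ always holds. This fails even for maps to the circle, so Theorem \ref{main} has to be one-sided.

\begin{thm}\label{noupper}
There are a smooth metric on $T^3$ and maps $u,v\in C^\infty(T^3,S^1)$ such that, with $k=2$ and for all $p<2$ close to $2$,
$$\gamma_p(u,v)\geq\frac{\W(u,v)}{2-p}+\exp\Big(\tfrac14\sqrt{\log\tfrac1{2-p}}\Big).$$
\end{thm}

\begin{remark}
We do not give a geometric formula for $\W$ in general. The domain in Theorem \ref{sharp} is non-orientable and has dimension $k+1$. We do not claim that the logarithm is needed in every dimension, or in the special situation of Corollary \ref{stcor}.
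\end{remark}

The leading order of $E_p$ as $p\to k$ is described by the $\Gamma$-convergence theorems of Caselli--Freguglia--Picenni \cite{CFP} for spheres, and of Canevari--Le--Oliver-Bonafoux--Orlandi \cite{CLOO} for $(k-2)$-connected targets with abelian fundamental group. Like their Ginzburg--Landau model \cite{ABO}, these statements involve no rate. Finer expansions are known for minimizers on planar domains \cite{VV}. The closest quantitative result we know in higher dimension is Rom\'an's lower bound \cite{Ro} for the complex Ginzburg--Landau energy in dimension three. The term in Theorem \ref{sharp} comes from the interaction of nearly parallel singular curves, as do the terms found by Contreras and Jerrard \cite{CJ}.

We prove Theorem \ref{main} by converting an almost optimal path for $E_p$ into a path for $E_q$, with $q$ arbitrarily close to $k$. Suppose that $n>k$. We first deform the path so that all of its maps have bounded energy density. After a further small change, each energy measure is close to $(n-k)$-planes in mean square, with an error that is summable over all scales. So for each large $S$ there is a scale between $e^{-S/2}$ and $e^{-S/3}$ where the error is $O(1/S)$.

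At that scale we collapse the singularities onto a smooth submanifold. We compare the cost of the resulting map with only that part of $E_p$ which comes from gradients between $e^S$ and $e^{2S}$. This part has size $O(S)$, so the comparison loses $O(1)$. About $\log\frac1{k-p}$ such ranges exhaust the energy, which explains (\ref{maineq}).

Sections \ref{prelim}--\ref{inner} contain the tools, Section \ref{proof} proves Theorem \ref{main}, and Section \ref{examples} treats the two examples.

\section{Preliminaries}\label{prelim}

\subsection{Notation and Triangulations}

Throughout, we set
$$m:=n-k,\qquad\ep:=k-p,\qquad\tau:=\ep\log(1/\ep),\qquad p_0:=k-\tfrac12.$$
Constants never depend on $p$, and $\ep$ is taken small in terms of all the constants. The measure $\mu_w$ is $\ep|dw|^p\,dvol$. For $w$ in $W^{1,k-}:=\bigcap_{q<k}W^{1,q}(M,N)$, we put
$$E_*(w,U):=\limsup_{q\uparrow k}\,(k-q)E_q(w,U),\qquad E_*(w):=E_*(w,M).$$
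The nearest point projection $\Pi_N$ is smooth on the closed $\delta_N$-neighborhood of $N$.

Suppose that $q<j$ and that $w$ is of class $W^{1,q}$ on both $B^j$ and $\partial B^j$. Then $w_s(x):=w(x/\max\{s,|x|\})$, $s\in[0,1]$, is a continuous path in $W^{1,q}$ from the homogeneous extension of $w|_{\partial B^j}$ to $w$, and
\begin{equation}\label{cone}
E_q(w_s,B^j)=s^{j-q}E_q(w,B^j)+\frac{1-s^{j-q}}{j-q}E_q(w,\partial B^j).
\end{equation}

Let $\mathcal R$ consist of the maps in $W^{1,p}(M,N)$ that are smooth outside a finite union of Lipschitz $m$-simplices. It is strongly dense for $k-1<p<k$ (\cite[Theorem 2]{Be}, \cite[Section 6]{HL}). We will restrict maps to members of various families of simplices, disks and homotopies, and \emph{generic} will mean ``for almost every parameter''. A Sobolev map has Sobolev restrictions, compatible with traces, to the simplices of a generic triangulation \cite[Section 3]{HL}. By the coarea inequality, the singular set of a map in $\mathcal R$ misses a generic object of dimension less than $k$, and meets a generic $k$-dimensional one finitely often.

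The following slicing lemma controls every simplex separately. It is proved in the appendix.

\begin{lem}\label{tri}
Let $h$ be small and let $F_1,F_2,F_3\geq0$ be integrable Borel functions on $M$. There is a generic triangulation of $M$, $C(M)$-bi-Lipschitz to a complex of regular simplices of side $h$, such that
$$\int_\sigma F_i\leq C(M)h^{\dim\sigma-n}\int_{\sigma^+}F_i$$
for all $i$ and all simplices $\sigma$. Here $\sigma^+$ is the $2h$-neighborhood of $\sigma$.
\end{lem}

\subsection{Paths Between Nearby Maps}

The next lemma combines the extension of Luckhaus \cite{Lu} with interpolation by local moves, as in Almgren--Pitts theory \cite{Pi}. When $n>k$, its constant stays bounded as $q\to k$.

\begin{lem}\label{interp}
There are $a_0,C,\rho_0>0$, depending only on $M$ and $N$, with the following property. Let $p_0\leq q<k$ and $0<2\eta<\rho_0$, and let $w_0,w_1\in W^{1,q}(M,N)$ satisfy $E_{p_0}(w_i)\leq\eta^{-2}$ and $\|w_0-w_1\|_{L^1}\leq\eta^{a_0}$. Put $\nu:=(1+|dw_0|^q+|dw_1|^q)\,dvol$. Then $w_0$ and $w_1$ are joined by a path in $W^{1,q}(M,N)$ on which
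$$E_q\leq\max_iE_q(w_i)+\frac C{n-q}\,\sup_{x\in M}\ \inf_{2\eta\leq\rho\leq\rho_0}\big[\rho\,\nu(M)+\nu(B_{2\rho}(x)\setminus B_\rho(x))\big].$$
\end{lem}

\begin{proof}
Apply Lemma \ref{tri} with $h=\eta^2$ to the functions
$$F_1=|dw_0|^q+|dw_1|^q+h^{-q}|w_0-w_1|^q,$$
$F_2=|dw_0|^{p_0}+|dw_1|^{p_0}$ and $F_3=|w_0-w_1|$. On each $(k-1)$-simplex, Morrey's inequality bounds a H\"older norm of $w_0-w_1$ by a fixed power of $1/\eta$, and its $L^1$ norm is at most $C\eta^{a_0-2n}$. For $a_0$ large, it follows that $|w_0-w_1|<\delta_N$ on the $(k-1)$-skeleton.

Over that skeleton, define $H(x,t)=\Pi_N((1-\frac th)w_0+\frac thw_1)$ for $t\in[0,h]$. Set $H(\cdot,t)=w_0$ for $t\leq0$ and $H(\cdot,t)=w_1$ for $t\geq h$. Extend $H$ homogeneously to the prisms $\sigma\times[0,h]$ with $\dim\sigma=k,\dots,n$, in this order. These prisms have dimension at least $q+1$, so (\ref{cone}) gives, for each $n$-simplex $\sigma$,
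\begin{equation}\label{luck}
E_q(H,\sigma\times[-h,2h])\leq Ch\int_{\sigma^+}F_1.
\end{equation}

Let $x_1,\dots,x_J$ be a maximal $\eta$-separated set. For $R\in(\eta,2\eta)$, let $d$ be the distance to $\bigcup_l\partial B_R(x_l)$. By averaging we can fix $R$ so that $\int_{\{d<Ch\}}F_1\leq C\eta\,\nu(M)$. Put $Y=\{d<2h\}$. Enumerate the cells $B_R(x_l)\setminus\bigcup_{l'<l}B_R(x_{l'})$ as $Q_1,\dots,Q_J$, in such a way that the numbers
$$\Delta_l=\int_{Q_l\setminus Y}(|dw_1|^q-|dw_0|^q)$$
are nondecreasing. Their partial sums are then at most $\max\{0,\sum_l\Delta_l\}$.

Take a partition of unity $\varphi_l$ subordinate to the balls $B_{2\eta}(x_l)$, with $|d\varphi_l|\leq C/\eta$, and define
$$\psi_l=\min\{d,2h\}\mathbf 1_{Q_l},\qquad\psi_{J+l}=(2h-d)_+\varphi_l,\qquad\chi_i=\sum_{l\leq i}\psi_l.$$
The $\chi_i$ are $C$-Lipschitz, with $\chi_0=0$ and $\chi_{2J}=2h$, and at any given point they take at most $C$ distinct values. Let $f_i(x)=H(x,\chi_i(x)-t)$. Averaging over $t\in(0,h)$ and using (\ref{luck}), we find $t$ such that all $f_i$ lie in $W^{1,q}$ and
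$$\int_Y\max_i|df_i|^q\leq C\eta\,\nu(M).$$
We have $f_0=w_0$ and $f_{2J}=w_1$. On $Q_l\setminus Y$, the map $f_i$ equals $w_1$ if $l\leq i$ and $w_0$ otherwise. Hence $E_q(f_i)\leq\max\{E_q(w_0),E_q(w_1)\}+C\eta\,\nu(M)$.

Finally, $f_{i-1}$ and $f_i$ agree outside a ball $B_{2\eta}(x)$. Given $\rho\in[2\eta,\rho_0]$, choose a generic $\rho'\in(\rho,2\rho)$ with
$$\rho'E_q(f_i,\partial B_{\rho'}(x))\leq2\nu(B_{2\rho}(x)\setminus B_\rho(x))+C\eta\,\nu(M).$$
Join both maps to their common homogeneous extension in $B_{\rho'}(x)$. In normal coordinates (\ref{cone}) holds up to factors $1+O(\rho^2)$, which gives the stated bound.
\end{proof}

\begin{cor}\label{equal}
For $p_0\leq p<k$ we have $\gamma_p^*(u,v)=\gamma_p(u,v)$.
\end{cor}

\begin{proof}
Apply the lemma with $q=p$ to consecutive terms of a sufficiently fine sequence with energies below $\gamma_p^*+\eta$. For each $x$, some dyadic $\rho\in[2\eta,\sqrt\eta]$ makes the bracket at most $C\nu(M)/\log(1/\eta)$. Let $\eta\to0$.
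\end{proof}

\section{Truncated Energies in $k$-Dimensional Domains}\label{kdim}

\subsection{The Cost of a Singularity}

For a continuous $f:S^{k-1}\to N$, let $e(f)$ be the infimum of $\int_{S^{k-1}}|dg|^k$ over Lipschitz maps $g$ freely homotopic to $f$. We call $f$ \emph{essential} if it is not null-homotopic. In that case $e(f)\geq c_0(N)>0$, by Morrey's inequality.

Let $D$ be the closed unit ball of $\R^k$. As in \cite{MRV,CLOO}, define
$$\|f\|:=\inf\sum_ie(U|_{\partial B_i}),$$
where $U$ ranges over continuous extensions of $f$ to $D$ minus finitely many disjoint balls $B_i$. This number depends only on the free homotopy class of $f$ and is unchanged by isometries of $S^{k-1}$. It is at least $c_0$ if $f$ is essential, and zero otherwise. It is subadditive: $\|f\|\leq\sum\|U|_{\partial B_i}\|$ for every such $U$. Filling the $B_i$ homogeneously, we obtain the following fact.
\begin{itemize}
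\item[(F)] For each $\eta>0$, a Lipschitz $f$ has an extension $U$ to $D$ with $E_*(U,D)\leq\|f\|+\eta$, which is locally Lipschitz away from finitely many points and homogeneous near each of them. If $f$ is inessential, $U$ can be taken Lipschitz.
\end{itemize}

Fix a large constant $K_0$, and let $|f|:=\min\{\|f\|,K_0\}$. This is again subadditive. Constants in this section may depend on $K_0$, except for $c_0$ and $C_0$.

For $\lambda\in(0,\infty]$ and $\kappa:=p-p_0\in[\frac14,\frac12]$, define
$$\phi_\lambda(t):=\int_0^tp\,s^{p_0-1}\min\{s,\lambda\}^\kappa\,ds,\qquad J_\lambda(f):=\int_{S^{k-1}}\phi_\lambda(|df|).$$
The function $\phi_\lambda$ is convex, equals $t^p$ for $t\leq\lambda$, and satisfies $\phi_\lambda(t/r)=r^{-p}\phi_{\lambda r}(t)$. If $\lambda'<\lambda$, then $\phi_\lambda-\phi_{\lambda'}$ has derivative between $0$ and $pt^{p-1}$. If $\lambda\geq1$, then $\phi_\lambda(t)\geq\min\{t^k,t^{p_0}\}\geq t^{p_0}-1$.

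\begin{lem}\label{sphere}
Let $f:S^{k-1}\to N$ be Lipschitz and essential, and let $\vartheta=\frac1{2k-1}$. Then
$$J_\lambda(f)\geq(1-C\tau-C\lambda^{-\vartheta})\min\{e(f),K_0\}\qquad\text{for }1\leq\lambda\leq\infty.$$
Moreover $J_1(f)\geq c$, and $\lambda^\kappa J_1(f)\leq J_\lambda(f)\leq C\lambda^\kappa J_1(f)$ for $\lambda\leq1$.
\end{lem}

\begin{proof}
For the first claim we may assume that $\lambda$ is large and $J_\lambda(f)\leq K_0$. Then $f$ is bounded in $W^{1,p_0}$, hence in $C^{0,\vartheta}$. Put $\lambda_1=\min\{\lambda,\ep^{-1/\vartheta}\}$. Mollify $f$ by averaging over rotations at scale $C/\lambda_1$. This gives $g$ with $|dg|\leq\lambda_1$ and $|g-f|\leq C\lambda_1^{-\vartheta}$. By Jensen's inequality,
$$\int|dg|^k\leq\lambda_1^\ep\int\phi_\lambda(|dg|)\leq(1+C\tau)J_\lambda(f).$$
The map $\Pi_N\circ g$ is homotopic to $f$, and $|d(\Pi_N\circ g)|\leq(1+C\lambda_1^{-\vartheta})|dg|$. The first claim follows.

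If $J_1(f)$ were small, then $\|df\|_{L^{p_0}}$ would be small and $f$ would be inessential. The last inequalities follow from $\lambda^\kappa\phi_1\leq\phi_\lambda\leq2\lambda^\kappa(\phi_1+1)$.
\end{proof}

\subsection{Lower Bounds by Growing Balls}

Let $w$ be continuous on an open set $\Omega\subset\R^k$ outside a finite set $Z$. For a ball $B$ of radius $r_B$ whose boundary misses $Z$, write $|B|$ for $\big|w|_{\partial B}\big|$. The next lemma is Jerrard's ball construction \cite{Je}. Its proof, recalled in the appendix, applies equally to small geodesic balls in a closed $k$-manifold.

\begin{lem}\label{balls}
Assume that $w$ is essential on small spheres around each point of $Z$. Let $G\geq0$ be integrable, let $\psi>0$ be nonincreasing and integrable on $(0,s_0]$, and put $\Psi(s)=\int_0^s\psi$. Suppose that
$$\int_{\partial B}G\geq\psi(r_B/|B|)\quad\text{whenever }0<r_B\leq s_0|B|,$$
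and that $R:=s_0\Psi(s_0)^{-1}\int_\Omega G<\frac12\dist(Z,\partial\Omega)$. Then $Z$ is covered by the interiors of disjoint closed balls $B\subset\Omega$ with $\sum r_B\leq R$ and $\int_BG\geq|B|\,\Psi(s_0)$.
\end{lem}

Call $(\lambda',\lambda)$ a \emph{window} if $\ep^{-5}\leq\lambda'\leq e^{2/\ep}$, and either $\lambda=\infty$ or $\lambda'/\ep\leq\lambda\leq e^{2/\ep}$. Its weight is
$$\omega(\lambda',\lambda):=\int_{1/\lambda}^{1/\lambda'}s^{\ep-1}ds.$$

\begin{prop}\label{disk}
Let $\Omega$ be $D$ or the annulus $\{\frac12\leq|z|\leq1\}$. Let $w\in W^{1,p}(\Omega,N)$ be locally Lipschitz outside a finite subset of the interior, and assume
$$\mathcal M:=\ep E_p(w,\Omega)+\ep E_p(w,\partial\Omega)\leq1/\ep.$$
There is $C_0=C_0(N,k)$ for which the following hold.
\begin{enumerate}
\item[(a)] If $\Omega=D$ and $f=w|_{\partial D}$, then $|f|\leq C_0\mathcal M$.
\item[(b)] If $\Omega$ is the annulus and $C_0\mathcal M<c_0$, the two boundary maps are homotopic.
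\item[(c)] If $\Omega=D$ and $\varrho:=C_0\big(\ep\int_D|z|^2|dw|^p+\ep E_p(w,\partial D)\big)^{1/2}+2\ep<1$, then for every window,
$$\int_{\varrho D}(\phi_\lambda-\phi_{\lambda'})(|dw|)\geq(1-C\tau)\,|f|\,\omega(\lambda',\lambda)-C.$$
\end{enumerate}
\end{prop}

\begin{proof}
Since $p<k$, formula (\ref{cone}) lets us remove the inessential singular points with an arbitrarily small change in $W^{1,p}$. So we assume that there are none. Extend $w$ radially to a collar of width $\frac14$.

Apply Lemma \ref{balls} with $G=|dw|^p$, $\psi(s)=\frac12s^{\ep-1}$ and $s_0=\ep^5$. Its hypothesis holds by Lemma \ref{sphere} with $\lambda=\infty$. We get a first family of balls, with
\begin{equation}\label{first}
\sum r_B\leq\ep^2,\qquad|B|\leq4\ep E_p(w,B).
\end{equation}
Subadditivity gives (a). In case (b) all these balls are inessential, so $w$ can be redefined continuously in them.

For (c), let $G=(\phi_\lambda-\phi_{\lambda'})(|dw|)$ and $s_0=1/(C_1\lambda')$, with $C_1$ large. Consider a ball of radius $r=s|B|$ with $0<s\leq s_0$, and let $g$ be its rescaled boundary map. Then
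$$\int_{\partial B}G\geq r^{\ep-1}\big(J_{\lambda r}(g)-J_{\lambda'r}(g)\big).$$
Recall that $c_0\leq|B|\leq K_0$. If $s\geq C_1/\lambda$, Lemma \ref{sphere} bounds the right side below by
$$\psi_1(s):=s^{\ep-1}\big(1-C\tau-C(\lambda s)^{-\vartheta}-C(\lambda's)^{1/4}\big),$$
with $C$ independent of $C_1$. For $C_1$ large, $\psi_1$ is positive and decreasing on $[C_1/\lambda,s_0]$. If $s<C_1/\lambda$, the same lemma and $\lambda'\leq\ep\lambda$ give the lower bound
$$c\,r^{\ep-1}(\lambda r)^\kappa=c\,\lambda^{1-\ep}(\lambda r)^{-1/2}\geq c_1\lambda.$$
We may therefore use Lemma \ref{balls} with $\psi=c_1\lambda$ on $(0,C_1/\lambda)$ and $\psi=\min\{c_1\lambda,\psi_1\}$ on $[C_1/\lambda,s_0]$. For $\lambda=\infty$ this means $\psi=\psi_1$. Integration gives
$$\Psi(s_0)\geq(1-C\tau)\,\omega(\lambda',\lambda)-C\geq1.$$
So this second family also has total radius at most $\ep^2$.

By (\ref{first}), each essential ball of the first family has $\ep E_p(w,B)\geq c_0/4$. For suitable $C_0$, it is thus contained in $(\varrho-\ep)D$. Choose $\varrho'\in(\varrho-\ep,\varrho)$ so that $\partial(\varrho'D)$ misses both families. On this sphere $w$ is homotopic to $f$. Hence the balls of the second family inside it satisfy $\sum|B|\geq|f|$, and (c) follows.
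\end{proof}

\section{Density Bounds and Flatness}\label{inner}

\subsection{Paths of Bounded Density}

Let $\mathcal A$ be the compact bundle over $M$ of nonnegative symmetric endomorphisms of $TM$ with trace $p$. To a map $w$ we attach the section $A=p\,|dw|^{-2}dw^*dw$, and the measure $V_w$ on $\mathcal A$ obtained by pushing $|dw|^pdvol$ forward by $A$ (compare \cite{AS}). For any measure $V$ on $\mathcal A$, function $\rho$ and vector field $X$, set
$$\delta_V(\rho,X):=\int\big[X\cdot\nabla\rho+\rho\,(I-A):\nabla X\big]\,dV.$$
If $\Phi_s$ is the flow of $X$, a change of variables gives
\begin{equation}\label{var}
\int\rho\,|d(w\circ\Phi_s^{-1})|^p=\int\rho\,|dw|^p+s\,\delta_{V_w}(\rho,X)+O\big(s^2\|X\|_{C^2}^2\|\rho\|_{C^2}E_p(w)\big).
\end{equation}

The following is a pull-tight argument \cite{Pi}, applied at once to the energy and to an analogue of the entropy of \cite{CM}. The computation behind it is that of Huisken's monotonicity formula \cite{Hu}.

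\begin{prop}\label{tight}
Let $\ell\in(0,1)$, and suppose that $u$ and $v$ are joined by a path with $E_p\leq E$. Then there is a path $w_t$ with $E_p\leq E$, whose endpoints are smooth and homotopic to $u$ and $v$, such that
$$E_p(w_t,B_r(x))\leq C(M)\,E\,r^m\qquad\text{for all }t,\ x\text{ and }r\geq\ell.$$
\end{prop}

\begin{proof}
Embed $M$ isometrically in a Euclidean space. For $x\in M$ and $r\in[\ell,1]$, let $g_{x,r}(y)=r^{p-n}e^{-|y-x|^2/2r^2}$. For $\rho>0$ we have
$$\delta_V(\rho,\nabla\rho/\rho)=\int\mathcal L\rho\,dV,\qquad\mathcal L\rho:=(I-A):\nabla^2\rho+\frac{A(\nabla\rho,\nabla\rho)}\rho.$$
Since $A\geq0$, the operator $\mathcal L$ is convex, and $\mathcal L1=0$. The Hessian of $\frac12|y-x|^2$ on $M$ is $I+O(|y-x|^2)$, and $\tr(I-A)=n-p$. For $g=g_{x,r}$ it follows that
$$\mathcal Lg\leq\frac g{r^2}\Big(\frac{|y-x|^2}{r^2}-(n-p)+C|y-x|^2\Big)\leq(r^{-1}+Cr)\,\partial_rg+C'g.$$
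Put $K=C'+1$, $\rho_{x,r}=e^{Kr}g_{x,r}$ and $\mathcal D(V)=\max_{x,r}\int\rho_{x,r}\,dV$. Let $\mathcal V$ be the weak-$*$ compact set of measures with mass at most $E$ and $\mathcal D\geq2e^KE$.

Fix $V\in\mathcal V$. A maximizing pair $(x,r)$ has $r<1$, so $\int\partial_rg_{x,r}\,dV\leq-K\int g_{x,r}\,dV$. Therefore $\int\mathcal L\rho_{x,r}\,dV<0$. Let $\mathcal C$ be the set of averages, with respect to probability measures, of the constant $1$ and the maximizing kernels.

We claim that $\delta_V(\rho,\cdot)\neq0$ for every $\rho\in\mathcal C$. If the kernels have positive weight in $\rho$, convexity gives $\delta_V(\rho,\nabla\rho/\rho)<0$. If $\rho=1$, then $\delta_V(1,\nabla\rho_{x,r})\leq\int\mathcal L\rho_{x,r}\,dV<0$ for a maximizing kernel. This proves the claim. The functionals $\delta_V(\rho,\cdot)$ form a weak-$*$ compact convex set, so the Hahn--Banach theorem gives a smooth field $X$ with $\delta_V(\rho,X)\leq-2$ on $\mathcal C$.

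By compactness there are finitely many open sets $\mathcal U_i$ covering $\mathcal V$, fields $X_i$, and $\eta>0$ with the following property. For $V\in\mathcal U_i$, we have $\delta_V(\rho,X_i)\leq-1$ both for $\rho=1$ and for each kernel $\rho$ with $\int\rho\,dV\geq\mathcal D(V)-\eta$. Choose continuous $\theta_i\geq0$ supported in $\mathcal U_i$, with $\theta=\sum\theta_i\leq1$ and $\theta=1$ on $\mathcal V$. Define $\mathcal Tw=w\circ\Phi_s^{-1}$, where $\Phi_s$ is the flow of $\sum\theta_i(V_w)X_i$. This is continuous in $w\in W^{1,p}$. For a small fixed $s$, (\ref{var}) shows that on $\{E_p\leq E\}$,
$$E_p(\mathcal Tw)\leq E_p(w),\qquad\mathcal D(V_{\mathcal Tw})\leq\mathcal D(V_w)-\tfrac s2\theta(V_w).$$
As $\mathcal D$ is bounded, some iterate of $\mathcal T$ carries the whole path into $\{\mathcal D<2e^KE\}$. Since $r^{n-p}\leq r^m$ for $r\leq1$, the new path has the required properties.
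\end{proof}

\subsection{Scales at Which the Energy Is Flat}

Assume $m\geq1$. For $\theta,r>0$, define
$$\mathcal F_\theta(w,r):=\sup\sum_ir^{-2}\min_P\int_{B_{100r}(x_i)}\dist(\exp_{x_i}^{-1}y,P)^2\,d\mu_w(y).$$
The minimum is over affine $m$-planes. The supremum is over $r$-separated sets $\{x_i\}$ with $\mu_w(B_r(x_i))\geq\theta r^m$ for all $i$.

\begin{prop}\label{flat}
Fix $\Lambda,\theta>0$, and let $\ell\leq\ep$. Suppose that $\mu_w(B_r(x))\leq\Lambda r^m$ for all $x$ and all $r\geq\ell$. Then there is $w'\in W^{1,p}(M,N)$ with
$$E_p(w')\leq E_p(w),\qquad\|w'-w\|_{L^1}\leq\ell E_p(w),$$
and with $\mu_{w'}(B_r(x))\leq C(M,\Lambda)r^m$ for all balls. Moreover, for each $S\geq4\log(1/\ell)$ there is $r\in[e^{-S/2},e^{-S/3}]$ with
$$\mathcal F_\theta(w',r)\leq C(M,\Lambda,\theta)/S.$$
\end{prop}

\begin{proof}
Let $w'$ minimize $E_p(w')+\ell^{-1}\|w'-w\|_{L^1}$ subject to
$$\int\rho\,d\mu_{w'}\leq\int\rho\,d\mu_w\quad\text{for all }\rho>0\text{ with }\mathrm{Lip}(\log\rho)\leq1/\ell.$$
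These constraints are weakly closed, so a minimizer exists. Comparison with $w$ gives the first two inequalities. Write $\mu=\mu_{w'}$. The weights $e^{-\dist(x,\cdot)/r}$ give the density bound for $r\geq\ell$.

Let $X$ be supported in $B_r(x)$, with $r\leq\ell$ and $|\nabla X|\leq1$. We claim that
\begin{equation}\label{stat}
\Big|\int(I-A):\nabla X\,d\mu\Big|\leq C\frac r\ell\big(\mu(B_r(x))+r^n\big).
\end{equation}
An admissible weight with $\rho(x)=1$ satisfies $|\rho-1|+r|\nabla\rho|\leq Cr/\ell$ on $B_r(x)$. So if the integral is below $-C\frac r\ell\mu(B_r(x))$, the flow of $X$ preserves all the constraints for a short time. Minimality then bounds the integral below by $-C\ep\frac r\ell\int_{B_r(x)}|dw'|$. Applying this to $\pm X$ proves (\ref{stat}).

Let $d=\dist(x,\cdot)$, $\varphi(t)=(1-t^2)_+^3$ and $\Theta(x,r)=r^{-m}\int\varphi(d/r)\,d\mu$. Taking $X=\varphi(d/r)\,d\nabla d$ in (\ref{stat}), and using $\tr(I-A)\geq m$, we get
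\begin{equation}\label{mono}
r\partial_r\Theta(x,r)\geq\frac c{r^{m+2}}\int_{B_{r/2}(x)}A(d\nabla d,d\nabla d)\,d\mu-C\frac r\ell\big(\Theta(x,2r)+1\big).
\end{equation}
Gronwall's inequality, applied to $\sup_{r\leq r'\leq2\ell}\Theta(x,r')$, gives the density bound for $r\leq\ell$. Integrating (\ref{mono}) against $\frac{dr}r\,d\mu(x)$ then gives
\begin{equation}\label{sum}
\int_0^{\ell/2}\mathcal G(r)\frac{dr}r\leq C,
\end{equation}
where
$$\mathcal G(r):=r^{-m-2}\iint_{\dist(y,z)<r}A_z(\exp_z^{-1}y,\exp_z^{-1}y)\,d\mu(y)\,d\mu(z).$$

We now bound $\mathcal F_\theta$ by $\mathcal G$, in the manner of the $L^2$ approximation theorem of Naber and Valtorta \cite{NV}. Suppose $r\leq\ell^{4/3}$ and $\mu(B_r(x))\geq\theta r^m$. Use normal coordinates at $x$, rescaled so that $B_{100r}(x)$ becomes $B_1$, and divide $\mu$ by $(100r)^m$. There are $K,c>0$, depending on $M,\Lambda,\theta$, such that
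\begin{equation}\label{nosym}
\int_{B_K}\tr(A|_Y)\,d\mu\geq c\quad\text{for every $(m+1)$-dimensional subspace }Y.
\end{equation}
Indeed, suppose that this fails. Let $\zeta$ be a cutoff between $B_1$ and $B_2$. Test (\ref{stat}) with $\zeta(\cdot-y)e$, where $e,y\in Y$, $|e|=1$ and $|y|\leq K-2$. Since $|Ae|^2\leq pA(e,e)$, we get
$$\Big|\int\partial_e\zeta(\cdot-y)\,d\mu\Big|\leq C_K(\sqrt c+r/\ell).$$
For small $c$ and $\ep$, all the balls $B_2(y)$ then have mass at least $\frac12100^{-m}\theta$. So $\mu(B_K)\geq c(n)\theta K^{m+1}$, which contradicts the density bound if $K$ is large.

Let $\bar y$ be the barycenter of $\mu$ on $B_1$. Let $q_1\geq\dots\geq q_n$ be the eigenvalues of $Q=\int_{B_1}(y-\bar y)\otimes(y-\bar y)\,d\mu$. Applying (\ref{nosym}) to the span of the first $m+1$ eigenvectors gives
$$\int_{B_K}\int_{B_1}A_z(y-z,y-z)\,d\mu(y)\,d\mu(z)\geq\int_{B_K}A_z:Q\,d\mu(z)\geq c\,q_{m+1}.$$
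On the other hand, $\min_P\int_{B_1}\dist(\cdot,P)^2d\mu\leq kq_{m+1}$. The use of coordinates causes errors $O(r^2)$. Summing over the at most $Cr^{-m}$ points $x_i$, we conclude that
$$\mathcal F_\theta(w',r)\leq C\mathcal G(200Kr)+Cr^2.$$
The last assertion now follows from (\ref{sum}).
\end{proof}

\section{Raising the Exponent}\label{proof}

The aim of this section is the following almost-monotonicity of $(k-p)\gamma_p$.

\begin{thm}\label{key}
For each $\Lambda<\infty$ there are $C,\ep_0>0$, depending only on $M,N,\Lambda$, such that if $\ep<\ep_0$ and $\ep\gamma_p(u,v)\leq\Lambda$, then
$$\limsup_{q\to k}\,(k-q)\gamma_q(u,v)\leq\ep\gamma_p(u,v)+C\tau.$$
\end{thm}

\subsection{The Construction at a Single Scale}

\begin{prop}\label{scale}
Let $n>k$. There is $\theta=\theta(M,N)>0$ such that the following holds for each $\Lambda$, with $C=C(M,N,\Lambda)$. Suppose that $\mu_w(B_\rho(x))\leq\Lambda\rho^m$ for all balls. Let $e^{-1/\ep}\leq r\leq\ep$ and $b:=\mathcal F_\theta(w,r)$. Then there is $\tilde w\in W^{1,k-}$ with
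\begin{equation}\label{aux}
\begin{gathered}
\|\tilde w-w\|_{L^1}\leq Cr/\ep,\qquad E_{p_0}(\tilde w)\leq C(E_{p_0}(w)+1),\\
E_*(\tilde w,B_\rho(x))\leq C\rho^m\quad\text{for }\rho\geq r,
\end{gathered}
\end{equation}
such that, for every window with $\lambda'r\geq\ep^{-5}$,
\begin{equation}\label{win}
\int_M(\phi_\lambda-\phi_{\lambda'})(|dw|)\geq\big(E_*(\tilde w)-Cb-C\tau\big)\,\omega(\lambda',\lambda)-C.
\end{equation}
\end{prop}

\begin{proof}
By strong approximation we may assume that $w\in\mathcal R$. The hypotheses then become $\mathcal F_{2\theta}(w,r)\leq b+\ep$, and $\mu(B_\rho)\leq2\Lambda\rho^m$ for $\rho\geq r^2$, where $\mu=\mu_w$. Note that $1\leq r^{-\ep}\leq e$. We use Section \ref{kdim} with $K_0$ large in terms of $M,N,\Lambda$.

\smallskip
\emph{Step 1: a first replacement.}
Let $h=r/K_1$, with $K_1(M)$ so large that in Lemma \ref{tri} the $10h$-neighborhood of each simplex has diameter less than $r/200$. Apply that lemma to $|dw|^{p_0}$ and to
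$$F(x):=\ep|dw|^p(x)+\frac1h\int_{B_h(x)}\dist(x,x')^{1-n}\,d\mu(x').$$
The integral of $F$ over a set is at most $C$ times the $\mu$-measure of its $h$-neighborhood.

For a $k$-simplex $\sigma$, let $f_\sigma=w|_{\partial\sigma}$. Proposition \ref{disk}(a), transplanted to $\sigma$, gives
$$|f_\sigma|\leq C(M,N)\,r^{-m}\mu(B_{r/100}(x))$$
for any point $x$ of any simplex containing $\sigma$. For $K_0$ large, this shows $\|f_\sigma\|\leq C$. Call $x$ \emph{heavy} if $\mu(B_{r/100}(x))\geq2\theta r^m$. Call an $n$-simplex \emph{singular} if it has a $k$-face $\sigma$ with $f_\sigma$ essential. We fix $\theta$ so small that all points of singular simplices are heavy.

Let $w_1=w$ on the $(k-1)$-skeleton. Extend it to each $k$-simplex by (F), and shrink this extension as in (\ref{cone}) until $E_{p_0}(w_1,\sigma)\leq ChE_{p_0}(w,\partial\sigma)+h^k$. Then extend homogeneously to the higher skeleta. By (\ref{cone}) and the Poincar\'e inequality on successive skeleta,
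$$E_{p_0}(w_1)\leq C(E_{p_0}(w)+1),\qquad\|w_1-w\|_{L^1}\leq Ch(E_{p_0}(w)+1)\leq Cr/\ep.$$
On a singular simplex, $w_1$ has $E_*\leq Cr^m$. Away from the singular simplices it is of class $W^{1,k}$, and it is locally Lipschitz outside the dual $(m-1)$-skeleton $Z_1$.

\smallskip
\emph{Step 2: an approximating submanifold.}
Let $\{x_i\}$ be a maximal $r$-separated set of heavy points. By the density bound, a ball of radius $\rho\geq r$ contains at most $C(\rho/r)^m$ of them. Near $x_i$ we work in normal coordinates. Let $P_i$ be an optimal plane in the definition of $\mathcal F$, and put
$$\beta_i^2:=r^2+\max_{\dist(x_l,x_i)\leq30r}r^{-m-2}\int_{B_{100r}(x_l)}\dist(\cdot,P_l)^2\,d\mu.$$
Then
\begin{equation}\label{betas}
r^m\sum_i\beta_i^2\leq C(b+\ep).
\end{equation}
Call $i$ \emph{good} if $\beta_i\leq\beta_0$, where $\beta_0(M,N,\Lambda)$ is small, and \emph{bad} otherwise. There are at most $C(b+\ep)r^{-m}$ bad indices. For good $i$, let
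$$O_i:=\{x\in B_{15r}(x_i)\mid\dist(x,P_i)>r/10\}.$$
By Chebyshev's inequality, $O_i$ contains no heavy point and
\begin{equation}\label{outside}
\int_{O_i}F\leq C\beta_i^2r^m.
\end{equation}

Suppose that $i$ is good and $\dist(x_l,x_i)\leq30r$. The ball $B_r(x_i)$ has mass at least $2\theta r^m$. By the density bound, at most $Csr^m$ of this mass lies within $sr$ of any given $(m-1)$-plane, for a small fixed $s$. We can thus pick $m+1$ points in this ball, each at distance at least $sr$ from the affine span of the preceding ones, and all within $C\beta_ir$ of both $P_i$ and $P_l$. So these planes are $C\beta_i$-close at scale $r$.

We glue the planes by the device of \cite{FMN}. On the union of the good balls $B_{10r}(x_i)$, take a partition of unity $\varphi_l$ subordinate to the good balls $B_{11r}(x_l)$, with scale-invariant bounds. Put $g=\frac12\sum\varphi_l\dist(\cdot,P_l)^2$. Let $\Pi$ be the spectral projection of $\nabla^2g$ for the eigenvalues above $\frac12$.

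After rescaling $B_{10r}(x_i)$ by $1/r$, the function $r^{-2}g$ is $C\beta_i$-close in $C^5$ to $\frac12\dist(\cdot,P_i)^2$. By the implicit function theorem, the set $\{\Pi\nabla g=0\}$ is, in $B_{9r}(x_i)$, a graph over $P_i$ of rescaled $C^3$ norm at most $C\beta_i$.

Let $\delta$ be the distance to the set of good centers, and let
$$\Sigma:=\{\Pi\nabla g=0\}\cap\{\delta<4r\}.$$
For small $\beta_0$, the normal exponential map of $\Sigma$ is injective on vectors of length at most $2r$. We use it to write points as $(y,z)$, with $y\in\Sigma$ and $z\perp T_y\Sigma$. Near $x_i$ its Jacobian is $1+O(\beta_i|z|/r)$, and on each normal disk it is $(1+Cr^2)$-Lipschitz. The region $r\leq|z|\leq2r$ is contained in the union of the $O_i$.

\smallskip
\emph{Step 3: the map $\tilde w$.}
Choose $\rho_1\in(2r,3r)$ with $\mathcal H^m(\Sigma\cap\{\delta=\rho_1\})=0$. Put
$$\chi:=\min\{1,(\delta-\rho_1)_+/r\},\qquad\Sigma_0:=\Sigma\cap\{\chi=0\}.$$
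Choose a generic $\rho_2\in(r,2r)$ such that $w_1$ is of class $W^{1,k}$ on $\Gamma=\{|z|=\rho_2\}$, with $rE_{p_0}(w_1,\Gamma)\leq CE_{p_0}(w_1)$. For $Y\subset\Sigma$, let $T_Y=\{y\in Y,\ |z|\leq\rho_2\}$. Define $w_2=w_1$ outside $T_\Sigma$, and
$$w_2(y,z):=w_1\big(y,\,z/\max\{\chi(y),|z|/\rho_2\}\big)\quad\text{in }T_\Sigma.$$
This agrees with $w_1$ on $\Gamma$ and near the ends of the tube. Since $|d\chi|\leq1/r$, the computation (\ref{cone}) gives, for $1\leq q<k$,
\begin{equation}\label{tube}
E_q(w_2,T_Y)\leq CE_q(w_1,T_{Y\setminus\Sigma_0})+Cr\int_{\Gamma\cap T_Y}\frac{1-\chi(y)^{k-q}}{k-q}|dw_1|^q.
\end{equation}
By dominated convergence, the last term contributes nothing to $E_*$ over $\{\chi>0\}$. A heavy point within $r$ of a good center is within $r/5$ of $\Sigma$, so it lies in $T_{\Sigma_0}$. Every other heavy point is within $r$ of a bad center. Hence
$$E_*(w_2,M\setminus T_{\Sigma_0})\leq C(b+\ep).$$

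Over $\Sigma_0$ we have $w_2(y,z)=f_y(z/|z|)$, where $f_y(\xi)=w_1(y,\rho_2\xi)$. Outside a closed null set of $y$, this is locally Lipschitz in $(y,\xi)$. Choose finitely many small disjoint closed balls $Y\subset\Sigma_0$ avoiding that set. By (\ref{tube}) and Vitali's theorem, we can arrange that the part of $\Sigma_0$ left uncovered contributes at most $\ep r^m$ to $E_*(w_2)$.

Over each $Y$ we insert an almost optimal filling, as in the dipole constructions of \cite{ABO,CLOO}. Fix an orthonormal normal frame. Let $y_0$ be the center of $Y$, and let $U$ be given by (F) for $f_{y_0}$, with error $\ep$. Define $U_y:D\to N$ to be $U(2z)$ for $|z|\leq\frac12$. For $\frac12\leq|z|\leq1$, let it be the homotopy from $f_{y_0}$ to $f_y$ along the segment from $y_0$ to $y$. Put $t(y)=\eta\dist(y,\partial Y)$, and set
$$\tilde w(y,z):=U_y(z/t(y))\quad\text{for }y\in Y,\ |z|\leq t(y).$$
Let $\tilde w=w_2$ elsewhere.

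The region $t(y)/2\leq|z|\leq\rho_2$ has finite $k$-energy, because $\log t$ is integrable on $Y$. The region $|z|\leq t(y)/2$ contributes at most $(1+O(\eta))E_*(U,D)\mathcal H^m(Y)$ to $E_*$. Also $\tilde w\to w_2$ in $W^{1,p_0}$ as $\eta\to0$. For small $\eta$, we conclude that
\begin{equation}\label{cost}
E_*(\tilde w)\leq\int_{\Sigma_0}\|f_y\|\,dy+C(b+\ep).
\end{equation}

The first two bounds of (\ref{aux}) follow from (\ref{tube}) and the Poincar\'e inequality on normal disks. We show below that $\|f_y\|\leq C$. Then each $B_{10r}(x_i)$ contributes at most $Cr^m$ to $E_*(\tilde w)$, and the complement of these balls contributes nothing. This gives the third bound.

\smallskip
\emph{Step 4: comparison with the slices of $w$.}
Fix a good $i$. For $y\in\Sigma_i:=\Sigma\cap B_{3r}(x_i)$, define the following integrals over the normal disk:
$$R(y)=\int_{|z|<2r}\ep|dw|^p\,dz,\qquad Q(y)=\int_{|z|<2r}\frac{|z|^2}{r^2}\,\ep|dw|^p\,dz+\int_{r<|z|<2r}F\,dz.$$
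We have $|z|\leq C\dist(\cdot,P_i)+C\beta_ir$. Together with (\ref{outside}), this gives
\begin{equation}\label{QR}
\int_{\Sigma_i}R\leq C(M)\Lambda r^m,\qquad\int_{\Sigma_i}Q\leq C\beta_i^2r^m.
\end{equation}
Discard those $y$ with $Q(y)>c_2$ or $R(y)>c_2/\ep$, where $c_2(M,N)$ is small. They have measure at most $C(\beta_i^2+\ep)r^m$. For almost every remaining $y$, choose a generic normal sphere $\gamma_y:S^{k-1}\to M$ of radius $\rho_y\in(r,2r)$ with $r^k\int F\circ\gamma_y\leq CQ(y)$.

We claim that $w\circ\gamma_y$ is homotopic to $f_y$. Take a round sphere of radius $r$ normal to $P_i$, centered at the point of $P_i$ nearest to $x_i$. Let $\gamma$ be a simplicial approximation of it, defined on a triangulation of $S^{k-1}$ depending only on $M$. Then $\gamma$ is $Cr$-Lipschitz and takes values in the $(k-1)$-skeleton, so $w\circ\gamma=w_1\circ\gamma$. Lemma \ref{tri} and (\ref{outside}) give $r^k\int F\circ\gamma\leq C\beta_i^2$.

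Parametrize $\gamma_y$ by a normal frame close to the one used for $\gamma$. For $\zeta\in\R^n$ with $|\zeta|<h$, set
$$H_\zeta(\xi,t):=(1-t)\gamma(\xi)+t\gamma_y(\xi)+t(1-t)\zeta,\qquad t\in[0,1].$$
These homotopies are $Cr$-Lipschitz and stay in $O_i$. Let $\zeta$ be uniformly distributed. For $t\leq\frac12$, the law of $H_\zeta(\xi,t)$ has density at most $C(rt)^{-n}$ and is supported within $Crt$ of $\gamma(\xi)$. Hence the mean of $\int_0^{1/2}\ep|dw|^p(H_\zeta(\xi,t))\,dt$ is at most
$$\frac Cr\int_{O_i}\dist(x,\gamma(\xi))^{1-n}\,d\mu(x)\leq CF(\gamma(\xi))+Cr^{-n}\mu(O_i).$$
The same holds for $t\geq\frac12$ with $\gamma_y$ in place of $\gamma$. So for some generic $\zeta$, the map $w\circ H_\zeta$, viewed on the annulus, has $\mathcal M\leq C(\beta_i^2+Q(y))$. For small $c_2$ and $\beta_0$, Proposition \ref{disk}(b) gives $w\circ\gamma_y\simeq w\circ\gamma$. A generic $H_\zeta$ and a generic normal disk both miss $Z_1$, so also $w_1\circ\gamma\simeq w_1\circ\gamma_y\simeq f_y$. This proves the claim.

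The last argument shows that $f_y\simeq w\circ\gamma$ for almost all $y\in\Sigma_i$, whether discarded or not. By (\ref{QR}), some retained $y$ has $R(y)\leq C(M)\Lambda$. Proposition \ref{disk}(a) on its normal disk gives $|f_y|\leq C(M,N,\Lambda)<K_0$. Thus $\|f_y\|=|f_y|\leq C$ almost everywhere.

Now rescale the normal disk of radius $\rho_y$ at a retained point to $D$. Apply Proposition \ref{disk}(c) with the window $(\lambda'\rho_y,\lambda\rho_y)$, noting that $\rho_y^\ep\,\omega(\lambda'\rho_y,\lambda\rho_y)=\omega(\lambda',\lambda)$. We obtain
$$\int_{|z|\leq Cr(\sqrt{Q(y)}+\ep)}(\phi_\lambda-\phi_{\lambda'})(|d_zw|)\,dz\geq(1-C\tau)\|f_y\|\,\omega(\lambda',\lambda)-C.$$
On this smaller disk the Jacobian is at least $1-C(\beta_i^2+Q(y)+\ep)$. Replacing $|d_zw|$ by $|dw|$ costs at most $Cr^2E_p(w)\leq C$ in total. Partition $\Sigma_0$ into subsets of the $\Sigma_i$, integrate in $y$, and use (\ref{QR}) and (\ref{betas}). The result is
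$$\int_M(\phi_\lambda-\phi_{\lambda'})(|dw|)\geq\Big(\int_{\Sigma_0}\|f_y\|\,dy-Cb-C\tau\Big)\omega(\lambda',\lambda)-C.$$
Together with (\ref{cost}), this proves (\ref{win}).
\end{proof}

\subsection{Summation over Scales}

\begin{prop}\label{chain}
Let $n>k$, and fix $\Lambda$ and $a\geq1$. If $\ep$ is small and $\ep\gamma_p(u,v)\leq\Lambda$, there are $\tilde w_0,\dots,\tilde w_I\in W^{1,k-}$, the first and last of which are smooth and homotopic to $u$ and $v$, such that
\begin{gather}
\|\tilde w_i-\tilde w_{i-1}\|_{L^1}\leq\ep^a,\qquad E_*(\tilde w_i,B_{5\ep}(x))\leq C\ep\ \text{ for all }x,\label{chain1}\\
E_*(\tilde w_i)+c\,\ep E_{p_0}(\tilde w_i)\leq\ep\gamma_p(u,v)+C\tau.\label{chain2}
\end{gather}
The constants depend only on $M,N,\Lambda,a$.
\end{prop}

\begin{proof}
Apply Proposition \ref{tight} with $\ell=\ep^{a+2}$ and $E=\gamma_p+1$. Sample the resulting path with steps at most $\ell$ in $L^1$. Keep the two endpoints, which satisfy $E_*=0$. For any other sample $w$, take $w'$ from Proposition \ref{flat}, with $\theta$ as in Proposition \ref{scale}.

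Let $S_j=2^{j+2}\log(1/\ell)$ for $0\leq j\leq J$, where $J$ is determined by $1/\ep\leq S_J<2/\ep$. Thus $J\leq C\log(1/\ep)$. Put $\lambda_j=e^{S_j}$, $\lambda_{J+1}=\infty$ and $\omega_j=\omega(\lambda_j,\lambda_{j+1})$. Then
$$\omega_j\leq S_j,\qquad\sum_j\omega_j=\frac{e^{-\ep S_0}}\ep\in\Big[\frac{1-C\tau}\ep,\frac1\ep\Big].$$
Choose $r_j\in[e^{-S_j/2},e^{-S_j/3}]$ with $\mathcal F_\theta(w',r_j)\leq C/S_j$. We have $\lambda_jr_j\geq\ell^{-2}\geq\ep^{-5}$. Let $w^{(j)}$ be the map given by Proposition \ref{scale} for $w'$ at scale $r_j$. Summing (\ref{win}) over $j$, we find
\begin{align*}
E_p(w')&=\int_M\phi_{\lambda_0}(|dw'|)+\sum_{j=0}^J\int_M(\phi_{\lambda_{j+1}}-\phi_{\lambda_j})(|dw'|)\\
&\geq E_{p_0}(w')+\frac{1-C\tau}\ep\min_jE_*(w^{(j)})-C\log\frac1\ep.
\end{align*}
Replace $w$ by a map $w^{(j)}$ attaining the minimum. It lies within $C\ell/\ep$ of $w$ in $L^1$, and (\ref{chain1}) and (\ref{chain2}) follow from (\ref{aux}).
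\end{proof}

\begin{proof}[Proof of Theorem \ref{key} for $n>k$]
Take $a=a_0$ in Proposition \ref{chain}. By (\ref{chain2}), $E_{p_0}(\tilde w_i)\leq\ep^{-2}$. So Lemma \ref{interp} applies to each consecutive pair, with $\eta=\ep$ and any $q\in[p_0,k)$. Take $\rho=2\ep$ there. Every ball of radius $4\ep$ lies in one of a fixed finite family of balls of radius $5\ep$. Letting $q\to k$ with $p$ fixed, and using (\ref{chain1}), we obtain paths with
$$\limsup_{q\to k}\,(k-q)\max E_q\leq\max_iE_*(\tilde w_i)+C\ep.$$
The smooth homotopies at the two ends contribute nothing to this limit. Now use (\ref{chain2}).
\end{proof}

\subsection{The Case $n=k$}

When $n=k$, the cones in Lemma \ref{interp} are too expensive. We use nested families of balls instead.

Let $\mathcal B$ be a finite family of disjoint closed balls of radius at most $\ep$, and let $\Omega_{\mathcal B}$ be the complement of their interiors. For a map $w$ that is Lipschitz on $\Omega_{\mathcal B}$, define $W(w,\mathcal B)$ as follows. It equals $w$ on $\Omega_{\mathcal B}$, it is Lipschitz on each $B\setminus\frac12B$, and it is homogeneous on each $\frac12B$. We choose the maps on $\partial(\frac12B)$ nearly optimal, so that
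$$E_*(W(w,\mathcal B))\leq\sum_{B\in\mathcal B}e(w|_{\partial B})+\ep.$$

\begin{lem}\label{join}
Suppose that $w'\in W^{1,k-}$ is Lipschitz on $\Omega_{\mathcal B}$ and homotopic there to $w$. Then for each $q<k$, it is joined to $W=W(w,\mathcal B)$ by a path on which
$$E_q\leq(1+C\ep)\max\{E_q(w'),E_q(W)\}+C',$$
where $C=C(M)$ and $C'$ is independent of $q$.
\end{lem}

\begin{proof}
First shrink the restriction of $w'$ to each $B$ into $\frac14B$, as in (\ref{cone}). Next, keeping the map fixed on the balls $\frac14B$, use the homotopy extension property to deform it until it equals $W$ outside the balls $\frac12B$. We can do this through maps that are uniformly Lipschitz outside the $\frac14B$, and continuously in $W^{1,q}$, by interpolating with $\Pi_N$ between finitely many Lipschitz stages.

Finally, shrink the contents of all the balls $\frac12B$ to their centers, with a common parameter $s$. By (\ref{cone}), the energy during this last stage is a convex combination of its initial and final values, up to a factor $1+C\ep^2$.
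\end{proof}

\begin{proof}[Proof of Theorem \ref{key} for $n=k$]
Put $\Gamma=\ep\gamma_p(u,v)$ and $h=\ep^{1/\ep}$. Choose $u=w_0,\dots,w_I=v$ in $\mathcal R$, with $\ep E_p(w_i)\leq\Gamma+\ep$ and with consecutive terms very close in $W^{1,p}$. Since $p>k-1$, sets of small $p$-capacity have small one-dimensional Hausdorff content. So we can arrange that $|w_i-w_{i-1}|<\delta_N$ outside finitely many balls of total radius at most $h$.

Remove the inessential singular points of $w_i$, and apply Lemma \ref{balls} with $G=|dw_i|^p$, $\psi=\frac12s^{\ep-1}$ and $s_0=\ep^2h$. As $\Psi(s_0)\geq\frac14$, the balls have total radius at most $C\ep h$, and at most $C/\ep$ of them are essential. Fill the inessential balls by Lipschitz maps, and the others homogeneously. We get a map $\hat w_i$ that equals $w_i$ outside balls of total radius at most $h$, and is locally Lipschitz outside a set $Z_i$ of at most $C/\ep$ points. Add to $Z_i$ one point of each component of $M$.

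Let $Z$ be $Z_i$ or $Z_{i-1}\cup Z_i$. Merge the balls just mentioned for the map or pair in question into a disjoint family of \emph{exceptional} balls, of total radius at most $3h$. Following Sandier \cite{Sa}, start with the balls of radius $h$ centered on $Z$ and dilate them by a common factor. Whenever two meet, merge them into a ball whose radius is the sum of their radii. This gives disjoint families $\mathcal B(t)$, $h\leq t\leq\ep^3$, with radii in $[t,Ct/\ep]$. The union at time $t'>t$ contains the $(t'-t)$-neighborhood of the union at time $t$. In particular, it contains the $t'$-neighborhood of $Z$.

Let $\mathcal J(t)$ be the sum of the $p$-energies of the maps $w_i|_{\partial B}$, $B\in\mathcal B(t)$, rescaled to the unit sphere. Let $\pi$ be the measure $\ep t^{\ep-1}dt$ on $[h,\ep^3]$, which has mass at least $1-4\tau$. Integrating over the annuli swept out gives
$$\int\mathcal J\,d\pi\leq\Gamma+C\ep.$$
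The times at which a sphere meets an exceptional ball have total length at most $6h$, and so $\pi$-measure at most $6\ep$. Call any other time \emph{good} if $\mathcal J(t)\leq\Gamma+C_2\tau$. For $C_2$ large, Markov's inequality shows that the good times have $\pi$-measure at least $10\tau$. At a good time, Lemma \ref{sphere} with $K_0>\Lambda+1$ gives
\begin{equation}\label{pointcost}
\sum_{B\in\mathcal B(t)}e(\hat w_i|_{\partial B})\leq\Gamma+C\tau.
\end{equation}

Choose a good time $t_i$ for each $Z_i$, and let $\mathcal B_i$ be the corresponding family. The interval $[\ep^2t_i,\ep^{-2}t_i]$ has $\pi$-measure at most $4\tau$. So $Z_{i-1}\cup Z_i$ has a good time $t$ outside the two intervals for $i-1$ and $i$. Let $\mathcal B$ be its family.

The maps $\hat w_{i-1}$ and $\hat w_i$ are homotopic on $\Omega_{\mathcal B}$. Indeed, they are uniformly close outside the exceptional balls. Each component of $\Omega_{\mathcal B}$ has nonempty boundary, so $\Omega_{\mathcal B}$ deforms into a $(k-1)$-complex, which can be pushed off those balls. In particular, (\ref{pointcost}) holds on $\mathcal B$ for both maps.

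Let $j\in\{i-1,i\}$. If $t_j<t$, each ball of $\mathcal B_j$ lies in a ball of $\mathcal B$, and Lemma \ref{join} joins $W(\hat w_j,\mathcal B_j)$ to $W(\hat w_i,\mathcal B)$. If $t_j>t$, let $\mathcal B'$ consist of the balls of $\mathcal B$ that meet $Z_j$. Each of them lies in a ball of $\mathcal B_j$. So the lemma joins $W(\hat w_j,\mathcal B')$ to both $W(\hat w_j,\mathcal B_j)$ and $W(\hat w_i,\mathcal B)$. It also joins $u$ to $W(u,\mathcal B_0)$ and $v$ to $W(v,\mathcal B_I)$. All of these maps have $E_*\leq\Gamma+C\tau$, and concatenation finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{stcor}}

Define $\W:=\limsup_{q\to k}(k-q)\gamma_q(u,v)$, which is finite by (\ref{stub}). Let $\W'\leq\min\{\W,\Lambda\}$. For $\ep<\ep_0$, either $\ep\gamma_p\geq\W'$, or Theorem \ref{key} applies. In both cases, using Corollary \ref{equal},
$$\ep\gamma_p^*(u,v)=\ep\gamma_p(u,v)\geq\W'-C(M,N,\Lambda)\,\tau.$$
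Taking $\W'=\W$ shows that the limit exists, and proves (\ref{maineq}) for $\ep<\ep_0$. For the remaining $p$, the right side of (\ref{maineq}) is negative once $C$ is large.

For the corollary, take $\W'=\sigma_{k-1}\lambda(\alpha)^{-k/(k-1)}\mathbf L_{n-k,\R}(\xi)$, which is at most $\W$ by (\ref{stlb}). Sweepouts can be reversed and concatenated, so the width of any class is at most the largest width of a finite set of generators of $H_{n-k+1}(M;\Z)$. Hence $\Lambda$ can be chosen independently of $u$ and $v$.\qed

\section{Two Examples}\label{examples}

In this section $N=S^{k-1}$, $\alpha$ is its normalized volume form, and $c_k:=\sigma_{k-1}(k-1)^{k/2}$. We use the following case of \cite[Corollary 3.7 and Proposition 3.9]{St}. If $M$ is oriented, $w\in W^{1,k-}$ and $E_*(w)<\infty$, then $\langle T(w),\zeta\rangle:=\int w^*\alpha\wedge d\zeta$ defines an integral $m$-cycle, and
\begin{equation}\label{mass}
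c_k\,\mathbb M(T(w))\leq E_*(w).
\end{equation}

\subsection{Proof of Theorem \ref{sharp}}

We begin with the upper bound. Let $t\in[0,\frac\pi2]$ be the distance to a line in $\R P^2$, so that the area element is $2\pi\cos t\,dt$. Let $\zeta\in\R^{k-1}$ be normal coordinates on the second factor. Fix a map $U:\R\times\R^{k-1}\to S^{k-1}$ which is locally Lipschitz away from $0$ and equal to $x/|x|$ near $0$. We take it constant where $x_1\leq-1$ or $|\zeta|\geq1$, and independent of $x_1$ for $x_1\geq1$. For $0<h\leq3$, set
$$w_h:=U\Big(\frac{h-t}\rho,\frac\zeta\rho\Big),\qquad\rho:=\min\{h,1\}.$$
This is a continuous path in $W^{1,p}$, and it tends to a constant as $h\to0$. For a suitable orientation of the coordinates, $w_3$ is a Lipschitz map homotopic to $v$.

At distance $d\leq c\rho$ from $(t,\zeta)=(h,0)$, we have $|dw_h|\leq(1+Cd)\sqrt{k-1}/d$ and $\cos t\leq(\cos h)_++d$. Elsewhere $|dw_h|\leq C/\rho$, and $dw_h$ vanishes outside a set of measure $C\rho^k$. Since $h^\ep(\cos h)_+\leq h^\ep e^{-h^2/2}\leq\ep^{\ep/2}$, we get
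$$E_p(w_h)\leq2\pi c_k\frac{\ep^{\ep/2}}\ep+C\leq2\pi c_k\Big(\frac1\ep-\frac12\log\frac1\ep\Big)+C.$$

It remains to show that $\W\geq2\pi c_k$. Suppose instead that $\W<2\pi c_k(1-\eta)$ for some $\eta>0$. Take the maps of Proposition \ref{chain}, with $a$ large and $\ep$ small, and lift them to $S^2\times S^{k-1}$. The degrees $d_i(x)=\deg\tilde w_i(x,\cdot)$ are integer-valued functions on $S^2$ satisfying $d_i(-x)=d_i(x)$, with $d_0=0$ and $d_I=1$. Testing (\ref{mass}) with $1$-forms from $S^2$ shows that $d_i$ has total variation at most $4\pi(1-\eta)$.

Outside a set of $x$ of measure $C\ep$, the slices of $\tilde w_{i-1}$ and $\tilde w_i$ have $p_0$-energy at most $\ep^{-2}$ and $L^1$ distance at most $\ep^{a-1}$. They are then uniformly close, by Morrey's inequality. So $d_i=d_{i-1}$ outside a set of measure $C\ep$.

By Crofton's formula, the mean variation of $d_i$ along a great circle is at most $4(1-\eta)$. By antipodal symmetry, this variation is at least $4$ unless it vanishes. So $d_i$ is almost everywhere constant on a set of great circles of probability at least $\eta$.

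Two independent random great circles meet in a uniformly distributed antipodal pair, which is also uniformly distributed on each circle. It follows that almost all of the circles on which $d_i$ is constant carry the same value $\iota_i$. It also follows that if $\iota_i\neq\iota_{i-1}$, then $d_i\neq d_{i-1}$ on a set of measure at least $4\pi\eta^2$. For small $\ep$ this is impossible. Hence $0=\iota_0=\iota_I=1$, a contradiction.\qed

\subsection{Proof of Theorem \ref{noupper}}

We choose a metric in which an efficient sweepout has to follow a long spiral. Along the way the map acquires a large phase gradient.

Let $T^2=\R^2/20\Z^2$ and $s=x_1-10$. Choose a smooth even function $f$ on $T^2$ as follows. On the unit disk, $f(0)=1$ and $1+c|x|^2\leq f\leq\frac32$. On the strip $|s|<1$,
$$f=\tfrac32+g(s)\sin^2\pi\Big(\frac{x_2}{20}-\frac1s\Big).$$
Here $g\geq0$ is even, smooth, supported in $(-1,1)$, and equal to $e^{-\log^2|s|}$ for $0<|s|\leq\frac12$. Since $g$ vanishes to infinite order at $0$, this formula is smooth. Elsewhere let $f=\frac32$. Take $M=T^2\times\R/\Z$ with the metric $dx^2+f(x)^2dt^2$, and let $u=1$ and $v=e^{-2\pi ix_2/20}$.

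For a map $w$, write $w^*\alpha=j_1dx_1+j_2dx_2+j_3dt$, and define
$$\Xi(w,t):=\int_{T^2\times\{t\}}(-j_2,j_1)\,dx,\qquad\Xi(w):=\int_0^1\Xi(w,t)\,dt.$$
On smooth maps $\Xi$ is a homotopy invariant, with $\Xi(u)=0$ and $\Xi(v)=(20,0)$. Suppose that a slice $w(\cdot,t)$ has distributional Jacobian $\sum d_l\delta_{y_l}$. The degree along a coordinate circle jumps by $\pm d_l$ as the circle crosses $y_l$. Integrating these degrees gives
\begin{equation}\label{abel}
\sum d_l=0,\qquad\Xi(w,t)\equiv\sum d_ly_l\pmod{20\Z^2}.
\end{equation}

\smallskip
\emph{The bound $\W\leq5\pi$.}
Fix $\eta>0$. The set $\{f<\frac32+\eta\}\subset\R^2$ contains the regions $1\leq|s|\leq10$, a thin strip around $s=0$, and the curves $x_2=20/s$, $0<|s|\leq1$. So it contains a polygonal path from $0$ to $(20,0)$. Let $G$ be the Green function of $T^2$, with $\Delta G=\delta_0-\frac1{400}$. For $y$ on the path, set
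$$j_y:=*\,d\big(G(\cdot-y)-G\big)+\tfrac1{400}(y_2\,dx_1-y_1\,dx_2).$$
Then $dj_y=\delta_y-\delta_0$, and the computation leading to (\ref{abel}) shows that $j_y$ has integer periods. So $j_y=w_y^*\alpha$ for maps $w_y$ independent of $t$. Normalized at a point off the path, they form a path from $u$ to a rotation of $v$.

Let $d$ be the distance from $y$ to $0$ in $T^2$. At distance $r<d/2$ from either point, $|dw_y|\leq1/r+C/d$. Elsewhere $|dw_y|\leq C+Cd(d+\dist(\cdot,0))^{-2}$. Hence $E_p(w_y)\leq2\pi(f(0)+f(y))/\ep+C(\eta)$. Letting $\ep\to0$ and then $\eta\to0$ gives $\W\leq5\pi$.

\smallskip
\emph{The remainder.}
Put $R:=\gamma_p-5\pi/\ep$. It suffices to prove $R\geq\exp(\frac14\sqrt{\log(1/\ep)})$, so we may assume $R\leq\ep^{-1/2}$. Take the maps of Proposition \ref{chain} with $a=6$, and write $T_i=T(\tilde w_i)$ and $\Xi_i=\Xi(\tilde w_i)$. By (\ref{mass}) and (\ref{chain2}),
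\begin{equation}\label{budget}
2\pi\mathbb M(T_i)+c\,\ep E_{3/2}(\tilde w_i)\leq5\pi+\ep R+C\tau.
\end{equation}
In particular, $\mathbb M(T_i)\leq\frac52+\sqrt\ep$. An integration by parts gives
$$|\Xi(w)-\Xi(w')|\leq C\int_M|w-w'|(|dw|+|dw'|).$$
By H\"older's inequality, it follows that $|\Xi_i-\Xi_{i-1}|\leq\ep$.

Let $H_i$ and $V_i$ be the integrals over $T_i$ of the lengths of the horizontal and vertical parts of its unit tangent. Then $H_i^2+V_i^2\leq\mathbb M(T_i)^2$. The slices of $T_i$ by $t$ are the Jacobians of the slices of $\tilde w_i$, so the coarea formula gives
$$V_i=\int_0^1\sum_l|d_l|f(y_l)\,dt.$$
Testing $T_i$ with $\varphi_1(t)dx_1+\varphi_2(t)dx_2$ shows that $\Xi(\tilde w_i,\cdot)$ has total variation at most $H_i\leq3$.

Suppose that $\Xi_i$ lies in the strip $|s|<1$. Then almost every $\Xi(\tilde w_i,t)$ is at distance more than $2$ from $20\Z^2$. By (\ref{abel}), almost every slice has either at least four points counted with multiplicity, or two points which are not both in the unit disk. Therefore
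\begin{equation}\label{floor}
\mathbb M(T_i)\geq V_i\geq\tfrac52,\qquad H_i\leq C\ep^{1/4}.
\end{equation}
Moreover, some slice has $\sum|d_l|f(y_l)\leq\frac52+\sqrt\ep$. It consists of one point within $C\ep^{1/4}$ of $0$ and one point where $f\leq\frac32+\sqrt\ep$. Since $f$ is even and Lipschitz, (\ref{abel}) and (\ref{floor}) imply
\begin{equation}\label{channel}
f(\Xi_i)\leq\tfrac32+C\ep^{1/4}.
\end{equation}

Let $s_0=\exp(-\frac13\sqrt{\log(1/\ep)})$, so that $g\geq\ep^{1/9}$ on $[s_0,3s_0]$. The points $\Xi_i$ travel from $0$ to $(20,0)$ in steps of size at most $\ep$. So some run of consecutive points crosses the strip $s_0\leq s\leq3s_0$. Along this run, (\ref{channel}) keeps $\frac{x_2}{20}-\frac1s$ within $\frac14$ of an integer. That quantity changes by at most $C\ep/s_0^2$ at each step, so the integer is constant.

During the run, $1/s$ changes by at least $\frac1{2s_0}$. Hence some point of the run has $|\Xi_i|\geq1/s_0$. As $|\Xi_i|\leq C(1+E_{3/2}(\tilde w_i))$, (\ref{budget}) and (\ref{floor}) give
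$$R\geq\frac c{s_0}-C\log\frac1\ep\geq\exp\Big(\tfrac14\sqrt{\log(1/\ep)}\Big)$$
for small $\ep$.\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{tri}}

Edgewise subdivision of a fixed smooth triangulation gives a triangulation with the required bi-Lipschitz bound for each small $h$. Cover $M$ by balls of radius $h$ whose doubles have bounded overlap. In each doubled ball, cut off $h$ times the coordinate vector fields. Call the resulting fields $X_l$.

Let $t_l$ be independent and uniform in $[-c,c]$, with $c(M)$ small, and set $\Phi_t(x)=\exp_x(\sum t_lX_l(x))$. Each $\Phi_t$ is a $2$-bi-Lipschitz diffeomorphism. The law of $\Phi_t(x)$ is supported in $B_h(x)$ and has density at most $Ch^{-n}$. So the variable $Y_{\sigma,i}=\int_\sigma F_i\circ\Phi_t$ has mean at most $Ch^{\dim\sigma-n}$ times the integral of $F_i$ over the $h$-neighborhood of $\sigma$.

Each $Y_{\sigma,i}$ depends on at most $K$ of the $t_l$, and each $t_l$ affects at most $K$ of the $Y_{\sigma,i}$, where $K=K(M)$. Fix the $t_l$ one at a time. By Markov's inequality, at each stage there is probability at least $\frac12$ that no affected conditional mean grows by a factor larger than $2K$. So, on a set of parameters of positive measure, every $Y_{\sigma,i}$ is at most $(2K)^K$ times its mean. Take the image of the triangulation under $\Phi_t$, for a generic $t$ in this set.\qed

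\subsection{Proof of Lemma \ref{balls}}

For $s\leq s_0$ we maintain a family of disjoint balls covering $Z$, each of which meets $Z$ and satisfies
\begin{equation}\label{inv}
r_B\geq s|B|,\qquad\int_BG\geq r_B\Psi(s)/s.
\end{equation}
For small $s$, take the balls with $r_B=s|B|$ centered at the points of $Z$.

As $s$ increases, enlarge a ball concentrically whenever this is needed to keep $r_B\geq s|B|$. On a growing ball, (\ref{inv}) persists by the hypothesis on spheres. On the other balls it persists because $\Psi(s)/s$ is nonincreasing.

When two balls meet, replace them by a ball containing both whose radius is the sum of their radii, and repeat until the family is disjoint. Each new ball contains old balls with disjoint interiors whose radii add up to its own. By subadditivity, (\ref{inv}) is preserved. There are finitely many mergers. By (\ref{inv}) the total radius never exceeds $R$, so the balls stay in $\Omega$ and the process continues up to $s_0$.\qed

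\begin{thebibliography}{CLOO}

\bibitem[ABO]{ABO} G. Alberti, S. Baldo and G. Orlandi, \emph{Variational convergence for functionals of Ginzburg--Landau type}, Indiana Univ. Math. J. 54 (2005).

\bibitem[AS]{AS} L. Ambrosio and H. M. Soner, \emph{A measure theoretic approach to higher codimension mean curvature flows}, Ann. Scuola Norm. Sup. Pisa 25 (1997).

\bibitem[Be]{Be} F. Bethuel, \emph{The approximation problem for Sobolev maps between two manifolds}, Acta Math. 167 (1991).

\bibitem[CLOO]{CLOO} G. Canevari, V. P. C. Le, R. Oliver-Bonafoux and G. Orlandi, \emph{$\Gamma$-convergence of the $p$-Dirichlet energy for manifold-valued maps}, arXiv:2505.21257.

\bibitem[CFP]{CFP} M. Caselli, M. Freguglia and N. Picenni, \emph{Coercivity and Gamma-convergence of the $p$-energy of sphere-valued Sobolev maps}, preprint (2025).

\bibitem[CM]{CM} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. 175 (2012).

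\bibitem[CJ]{CJ} A. Contreras and R. L. Jerrard, \emph{Nearly parallel vortex filaments in the 3D Ginzburg--Landau equations}, arXiv:1606.00732.

\bibitem[FMN]{FMN} C. Fefferman, S. Mitter and H. Narayanan, \emph{Testing the manifold hypothesis}, J. Amer. Math. Soc. 29 (2016).

\bibitem[HL]{HL} F. Hang and F. Lin, \emph{Topology of Sobolev mappings II}, Acta Math. 191 (2003).

\bibitem[Hu]{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990).

\bibitem[Je]{Je} R. L. Jerrard, \emph{Lower bounds for generalized Ginzburg--Landau functionals}, SIAM J. Math. Anal. 30 (1999).

\bibitem[Lu]{Lu} S. Luckhaus, \emph{Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold}, Indiana Univ. Math. J. 37 (1988).

\bibitem[MRV]{MRV} A. Monteil, R. Rodiac and J. Van Schaftingen, \emph{Renormalised energies and renormalisable singular harmonic maps into a compact manifold on planar domains}, arXiv:2006.14823.

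\bibitem[NV]{NV} A. Naber and D. Valtorta, \emph{Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps}, Ann. of Math. 185 (2017).

\bibitem[Pi]{Pi} J. Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Princeton University Press, 1981.

\bibitem[Ro]{Ro} C. Rom\'an, \emph{3D vortex approximation construction and $\varepsilon$-level estimates for the Ginzburg--Landau functional}, arXiv:1712.07604.

\bibitem[Sa]{Sa} E. Sandier, \emph{Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. 152 (1998).

\bibitem[St]{St} D. Stern, \emph{Mountain pass energies between homotopy classes of maps}, arXiv:1809.03361.

\bibitem[VV]{VV} J. Van Schaftingen and B. Van Vaerenbergh, \emph{Asymptotic behavior of minimizing $p$-harmonic maps when $p\nearrow2$ in dimension 2}, Calc. Var. Partial Differential Equations 62 (2023).

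\bibitem[Wh]{Wh} B. White, \emph{Homotopy classes in Sobolev spaces and the existence of energy minimizing maps}, Acta Math. 160 (1988).

\end{thebibliography}

\end{document}
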